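\documentclass[a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\tr}{tr}

\title{Time-minimal control of several dissipative two-level quantum systems:
Convexity in the integrable case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We characterize the reachable sets and the minimum transfer times for any
number of dissipative two-level systems, driven from a common state by a common
field of unrestricted amplitude, in the integrable case of the Lindblad
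equation. The problem is equivalent to interpolation by entire functions of
exponential type. The reachable signals form a convex set, and the globally
optimal contrast is a Fourier extrapolation norm, attained by a single-input
bang-singular-bang control. For pure dephasing in free time, reachability is
the positivity of a Pick matrix and the minimum energy is an explicit rational
function.
\end{abstract}

\noindent\textbf{Keywords.} Optimal control, Lindblad equation, contrast
problem, interpolation\\

\noindent\textbf{AMS classification.} 49K15, 81Q93, 30E05

\section{Introduction}
This article is concerned with $N$ uncoupled two-level systems, or
\emph{species}, which relax at different rates and are driven by the same
resonant field $u=(u_1,u_2)$. In terms of the Bloch vectors
$q_j=(x_j,y_j,z_j)$, their Lindblad equations read
\begin{equation}\label{sys}
\begin{aligned}
\dot x_j&=-\Gamma_jx_j+u_2z_j,\\
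\dot y_j&=-\Gamma_jy_j-u_1z_j,\\
\dot z_j&=\gamma_j^--\gamma_j^+z_j+u_1y_j-u_2x_j,
\end{aligned}
\end{equation}
with $|\gamma_j^-|\le\gamma_j^+$. In magnetic resonance, $\Gamma_j=1/T_2$ and
$\gamma_j^+=1/T_1$. We assume throughout that the numbers
\[
s_j=\Gamma_j-\gamma_j^+
\]
are positive and distinct, and that all species start from the north pole
$\e=(0,0,1)$. Controls are bounded measurable functions, but no bound is fixed
in advance; this models rotations that are much faster than relaxation. A
configuration is called \emph{reachable at time $T$} if it is a limit of
end-points at time $T$. Following Bonnard and Sugny \cite{BS}, we call
$\gamma_1^-=\dots=\gamma_N^-=0$ the \emph{integrable case}. It contains pure
dephasing. For arbitrary parameters, it also governs the half-difference of two
experiments started from $\e$ and $-\e$.

For $N=1$, the time-minimal synthesis with a real control was found in
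\cite{SKJ}, and the extremals for a complex control were studied in
\cite{BS,BCS}. A recent exact description of a reachable set for one qubit is
given in \cite{ALP}. The next stage of this program is the \emph{contrast
problem} of magnetic resonance imaging. One either saturates one species while
keeping another as large as possible \cite{contrast}, or maximizes the
difference of their signals \cite{VR}. Already for $N=2$, the number of bang
and singular arcs is found numerically, mostly under the restriction $u_2=0$,
and the global optimum is estimated by moment relaxations \cite{BCCM}. The
closest exact optima known to us concern pure dephasing in free time. They are
the minimum energy for one species \cite{SL} and a bound of Khaneja, Luy and
Glaser \cite{KLG} which contains the largest value of $|z_1-z_2|$. A related
class of free-time problems is reduced to semidefinite programming in
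\cite{SK}.

We obtain global results for every $N$ and every transfer time. In the
integrable case, a configuration is reachable at time $T$ exactly when it can
be interpolated at the points $s_j$ by an inner entire function of type at most
$T$ (theorem \ref{th:time}). This condition is convex for the longitudinal
signals, for the transverse signals, and for all coplanar configurations, hence
for all configurations when $N=2$. It yields the optimal contrast over all
two-input controls (theorem \ref{th:dual}):
\[
\sup_u\Big|\sum_jc_je^{\gamma_j^+T}q_j(T)\Big|
=\min\Big\{\|\mu\|:\ \int_\R e^{-i\omega t}d\mu(\omega)=\sum_jc_je^{-s_jt}
\text{ on }[0,T]\Big\}.
\]
One input and one singular arc always suffice to attain this value, and to
produce prescribed longitudinal signals in minimum time (theorem \ref{th:bsb}
and corollary \ref{cor:time}). For pure dephasing in free time, the whole
reachable set in $\R^{3N}$ is
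\[
\Big(\frac{1-q_j\cdot q_k}{\Gamma_j+\Gamma_k}\Big)_{j,k}\succeq0,
\]
and we give the minimum energy and the optimal pulses in closed form (theorem
\ref{th:pick}).

The method is to treat the relaxation rate as a complex variable. Rourke and
Bush \cite{RB} used it as a scattering parameter to construct
relaxation-selective soliton pulses; we use it to prove optimality. The
realization of polynomials by hard pulses is the Shinnar--Le Roux recursion
\cite{SLR}, a case of Potapov's factorization \cite{Potapov}. Completing a
prescribed polynomial by spectral factorization, so that the design problem
becomes convex, is standard there and in quantum signal processing \cite{LYC}.
Related results on scattering data of compactly supported potentials can be
found in \cite{SVPK}.

The scope of the results is limited in three ways. For non-coplanar
configurations in finite time, our criterion is exact but is not shown to be
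convex. Under a fixed amplitude bound, we obtain the optimal contrast only up
to an explicit error. Outside the integrable case we obtain bounds; these
determine the contrast by saturation of two species with a common $T_1$ in the
limit $T_2\ll T_1$.

Section \ref{sec2} collects the function theory. The reachable sets are
computed in section \ref{sec3}, and the optimal controls are analyzed in
section \ref{sec4}. Section \ref{sec5} solves the free-time problem, and
section \ref{sec6} deals with non-zero $\gamma_j^-$.

\section{Entire functions of exponential type}\label{sec2}
\subsection{Bernstein classes}
On $\C^d$, $|a|$ is the Hermitian norm and $a\cdot b=\sum a_kb_k$ is the
\emph{bilinear} product. Convergence of entire functions is always locally
uniform.

\begin{definition}
For $T\ge0$, let $\B_T^d$ be the set of entire functions $f:\C\to\C^d$ which
are real on $\R$ and satisfy
\[
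|f(s)|\le\max(1,e^{-T\re s}),\qquad s\in\C.
\]
Such a function is \emph{inner} if $f(s)\cdot f(-s)\equiv1$, that is, if
$|f|=1$ on the imaginary axis. The inner functions form the subset $\I_T^d$.
\end{definition}

The set $\B_T^d$ is convex, and both sets are compact by Montel's theorem. For
$f\in\B_T^d$ we put
\[
\alpha(f)=-\limsup_{\sigma\to+\infty}\frac{\ln|f(\sigma)|}{\sigma},\qquad
\beta(f)=\limsup_{\sigma\to+\infty}\frac{\ln|f(-\sigma)|}{\sigma}.
\]
We recall the Phragm\'en--Lindel\"of theorem \cite[Ch.~6]{Boas}. If a function
of exponential type in $\re s\ge0$ is bounded by $1$ on the imaginary axis and
has exponential growth rate at most $b$ on the positive axis, then it is
bounded by $e^{b\re s}$. Together with Liouville's theorem, this gives for
$f\not\equiv0$
\begin{equation}\label{PL}
0\le\alpha\le\beta\le T,\qquad
|f(s)|\le\max(e^{-\alpha\re s},e^{-\beta\re s}).
\end{equation}
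For scalar $f\in\B_T^1$, the Poisson formula and monotone convergence show that
$\sigma(1-f(\sigma))$ increases, as $\sigma\to+\infty$, to
\begin{equation}\label{E}
\E(f)=\frac1\pi\int_\R\big(1-\re f(i\omega)\big)\,d\omega\in[0,+\infty].
\end{equation}
In particular the sublevel sets of $\E$ are convex and compact.

\subsection{Polynomial approximation}
Let $T>0$, $n\ge1$ and $h=T/n$. For a Laurent polynomial $p(\zeta)$ we write
$p[s]=p(e^{-hs})$. All polynomials below have real coefficients. If $p$ is a
polynomial of degree at most $n$ and $|p|\le1$ on the unit circle, then
$p[\cdot]\in\B_T^d$ by the maximum modulus principle. The converse
approximation is Levitan's construction \cite{Akh}.

\begin{lemma}\label{lem:lev}
For $f\in\B_T^d$ there are polynomials $p_n$ of degree at most $n$, with
$|p_n|\le1$ on the unit circle, such that $p_n[\cdot]\to f$ and
\[
|p_n[\sigma]-f(\sigma)|\le\tfrac23\sinh^2(h\sigma/2),\qquad\sigma\ge0.
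\]
If $d=1$, then moreover $1-p_n(0)\le h\,\E(f)/2$.
\end{lemma}
\begin{proof}
Let $k(s)=\sinh^2(hs/2)/(hs/2)^2$ and $s^{(m)}=s+2\pi im/h$. Parseval's
identity for $t\mapsto e^{st}$ on $[-h/2,h/2]$ gives
\[
\sum_{m\in\mathbb Z}|k(s^{(m)})|=\frac{\sinh(h\re s)}{h\re s}.
\]
On the imaginary axis $0\le k\le1$. Hence $\sum_mk(s^{(m)})=1$ there, and
therefore everywhere. The function $\sum_mf(s^{(m)})k(s^{(m)})$ is entire, real
on $\R$ and $2\pi i/h$-periodic, so it is a holomorphic function $p_n$ of
$\zeta=e^{-hs}\in\C^*$. It is bounded by $1$ on the unit circle, it is
$o(|\zeta|^{-1})$ at $0$, and it is $o(|\zeta|^{n+1})$ at infinity. Thus it is
a polynomial of degree at most $n$. The identity
\[
p_n[s]-f(s)=\sinh^2(hs/2)\sum_{m\ne0}\frac{f(s^{(m)})-f(s)}{(hs/2+i\pi m)^2}
\]
gives the convergence and the error bound. Finally, averaging over the unit
circle gives
\[
1-p_n(0)=\frac h{2\pi}\int_\R\big(1-\re f(i\omega)\big)k(i\omega)\,d\omega
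\le\frac h2\,\E(f).\qedhere
\]
\end{proof}

\subsection{Completion to inner functions}
We use the Fej\'er--Riesz factorization in the following form. Let $p$ have
degree at most $n$ and satisfy $|p|\le1$ on the unit circle, and let
$g(\zeta)=1-p(\zeta)\cdot p(1/\zeta)$. If $g\not\equiv0$, its zeros in $\C^*$
are invariant under conjugation and inversion, and have even multiplicity on
the circle. Split them as $Z\cup Z^{-1}$, counting multiplicities, with $Z$
invariant under conjugation. Then
\[
g(\zeta)=r(\zeta)r(1/\zeta)
\]
for a real polynomial $r$ of degree at most $n$ whose zero set is $Z$. If
$g\equiv0$ we take $r=0$. In both cases $(r,p)$ has norm one on the circle. The
\emph{standard choice} of $Z$ consists of the zeros inside the circle and of
those on it with half their multiplicity.

\begin{proposition}\label{prop:comp}
Every $f\in\B_T^d$ can be completed to $(r,f)\in\I_T^{d+1}$ with
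\[
r(\sigma)^2\le|1-f(\sigma)\cdot f(-\sigma)|,\qquad\sigma>0.
\]
\end{proposition}
\begin{proof}
Complete the polynomials $p_n$ of lemma \ref{lem:lev} by $r_n$, with the
standard choice. For $0<\zeta<1$ and $|a|\le1$ we have
$|\zeta-a|\le|\zeta^{-1}-a|$. Therefore
\[
r_n[\sigma]^2\le|r_n[\sigma]\,r_n[-\sigma]|=|1-p_n[\sigma]\cdot p_n[-\sigma]|.
\]
Any limit point $r$ of the sequence $r_n[\cdot]\in\B_T^1$ has the required
properties.
\end{proof}

The next result approximates an inner function without adding a component.

\begin{proposition}\label{prop:inner}
Let $f\in\I_T^3$ with $\alpha(f)=0$ and $\beta(f)=T>0$. Then $f$ is a limit
point of a sequence $\pi_n[\cdot]$, where $\pi_n$ is a polynomial of degree at
most $n$ with coefficients in $\R^3$ and of norm one on the unit circle.
\end{proposition}
\begin{proof}
We first find a unit vector $\nu\in\R^3$ such that $\phi=\nu\cdot f$ satisfies
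\begin{itemize}
\item[(a)] $\alpha(\phi)=0$ and $\beta(\phi)=T$;
\item[(b)] there is no real $\sigma$ with $\phi(\sigma)=\phi(-\sigma)=0$.
\end{itemize}
The vectors violating (a) lie in two proper linear subspaces. For (b), consider
the cross product $f(s)\times f(-s)$. If it vanished identically, we would have
$|f(\sigma)||f(-\sigma)|=1$ on $\R$. Then $\psi=f\cdot f$ would satisfy
$\psi(s)\psi(-s)=1$, so that $\psi=e^{-2\tau s}$ by Hadamard's theorem. This
would give $\alpha(f)=\beta(f)$, which is excluded. So the cross product has
countably many zeros. As $f$ never vanishes, the unit vectors violating (b) lie
on countably many great circles and analytic arcs. Hence almost every $\nu$ is
suitable, and after a rotation we may assume $\phi=f_1$.

Let $p_n$ approximate $(f_2,f_3)$ as in lemma \ref{lem:lev}, and put
$g_n(\zeta)=1-p_n(\zeta)\cdot p_n(1/\zeta)$. Then
$g_n[s]\to\phi(s)\phi(-s)\not\equiv0$. Write $m(s)$ for the order of vanishing
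of $\phi$ at $s$, and fix a disc $|s|\le\rho$ with no zero of $\phi$ on its
boundary. For large $n$, the map $s\mapsto e^{-hs}$ is injective on this disc.
By Hurwitz's theorem, the zeros of $g_n[\cdot]$ in the disc form clusters, with
$m(s_0)+m(-s_0)$ zeros near each point $s_0$. We select $Z$ as follows.
\begin{itemize}
\item If $s_0$ is in the open first quadrant, take any $m(s_0)$ zeros of its
cluster, the negatives of the remaining $m(-s_0)$, and the conjugates of all
these.
\item If $s_0$ is real and non-zero, take its whole cluster when $m(s_0)>0$,
and nothing otherwise. This is consistent by (b).
\item If $s_0$ is on the imaginary axis, make the standard choice in its
cluster. The cluster has $2m(s_0)$ elements and is symmetric about the axis, so
$m(s_0)$ zeros are selected.
\end{itemize}
For the other zeros of $g_n$ we make the standard choice. Let $r_n$ be the
resulting factor, and let $\rho$ tend to infinity slowly enough with $n$.

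A subsequence of $r_n[\cdot]$ converges to some $r\in\B_T^1$ with
$r(s)r(-s)=\phi(s)\phi(-s)$. By Hurwitz's theorem, $r$ and $\phi$ have the same
zeros with the same multiplicities. Hadamard's theorem gives
$r=\pm e^{bs}\phi$ with $b$ real. By (a), $\alpha(r)=-b\ge0$ and
$\beta(r)=T-b\le T$, so $b=0$. We take $\pi_n=(\pm r_n,p_n)$.
\end{proof}

\section{Reachable sets of the Lindblad equations}\label{sec3}
Until the end of section \ref{sec5} we are in the integrable case.

\subsection{The relaxation rate as a complex variable}
Put $w=(x,y)$ and $v=(u_2,-u_1)$. For $s\in\C$, let $Q(t,s)=(w,z)$ solve
\begin{equation}\label{resp}
\dot w=-sw+zv,\qquad\dot z=-v\cdot w,\qquad Q(0,s)=\e.
\end{equation}
The solution of (\ref{sys}) is then
\begin{equation}\label{scale}
q_j(t)=e^{-\gamma_j^+t}\,Q(t,s_j).
\end{equation}

\begin{definition}
The function $Q(T,\cdot)$ is the \emph{response} of the control, and its last
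component is the \emph{longitudinal response}.
\end{definition}

The response is entire and real on $\R$. Moreover
\begin{equation}\label{gram}
\frac d{dt}\,Q(t,s)\cdot Q(t,s')=-(s+s')\,w(t,s)\cdot w(t,s').
\end{equation}
Taking $s'=\bar s$ and $s'=-s$ shows that \emph{every response belongs to}
$\I_T^3$. This holds for all integrable controls.

\subsection{Hard pulses}
A constant control of size $\theta/\varepsilon$, applied during a time
$\varepsilon\to0$, produces a rotation of angle $\theta$ about a horizontal
axis, locally uniformly in $s$. These rotations generate $SO(3)$. An
instantaneous rotation is called a \emph{hard pulse}. Let $P$ be the orthogonal
projection on $\e^\perp$. It follows that every \emph{pulse sequence}
\begin{equation}\label{seq}
R_ne^{-s\tau_nP}R_{n-1}\cdots R_1e^{-s\tau_1P}R_0\,\e,\qquad
R_k\in SO(3),\quad\tau_k\ge0,
\end{equation}
of duration $\sum\tau_k\le T$ is a limit of responses at time $T$. Any unused
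time is spent at $\e$ with $u=0$. Using only the input $u_1$, we obtain in the
same way all pulse sequences in the plane $x=0$, with $R_k\in SO(2)$.

The following lemma is the recursion of \cite{SLR,Potapov}.

\begin{lemma}\label{lem:slr}
Let $d=2$ or $3$. Let $p$ be a polynomial of degree at most $n$ with
coefficients in $\R^d$, of norm one on the unit circle. Then $p[\cdot]$ has the
form (\ref{seq}) with $\tau_k=h$ and $R_k\in SO(d)$.
\end{lemma}
\begin{proof}
The case $n=0$ is clear. Let $n\ge1$ and $p=\sum a_k\zeta^k$. The coefficient
of $\zeta^n$ in $p(\zeta)\cdot p(1/\zeta)=1$ gives $a_0\cdot a_n=0$. Choose
$R_n$ so that $R_n^{-1}a_0\in\R\e$ and $R_n^{-1}a_n\perp\e$. Then
$(\zeta^{-1}P+I-P)R_n^{-1}p$ is a polynomial of degree at most $n-1$, of norm
one on the circle. We conclude by induction.
\end{proof}

\begin{theorem}\label{th:real}
For $T>0$, the closure of the set of responses is $\I_T^3$. The closure of the
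set of longitudinal responses is $\B_T^1$, and this remains true if $u_2=0$ is
imposed.
\end{theorem}
\begin{proof}
Let $f\in\I_T^3$, $\alpha=\alpha(f)$ and $\beta=\beta(f)$. By (\ref{PL}),
$g=e^{\alpha s}f$ belongs to $\I^3_{\beta-\alpha}$. If $\alpha=\beta$, it is a
constant unit vector. Otherwise, proposition \ref{prop:inner} and lemma
\ref{lem:slr} show that $g$ is a limit of pulse sequences of duration
$\beta-\alpha$. If $R\e\perp\e$, then
$R^{-1}e^{-s\alpha P}R\,\e=e^{-\alpha s}\e$. Placing this block first, we
obtain $f$ as a limit of pulse sequences of duration $\beta\le T$.

For $f\in\B_T^1$, complete the polynomials $p_n$ of lemma \ref{lem:lev} to
$(r_n,p_n)$ and apply lemma \ref{lem:slr} with $d=2$.
\end{proof}

\subsection{The minimum time}
At $T=0$ we allow one hard pulse, by convention.

\begin{theorem}\label{th:time}
Let $q_1,\dots,q_N\in\R^3$, and put
$\hat q_j=(\hat w_j,\hat z_j)=e^{\gamma_j^+T}q_j$.
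\begin{enumerate}
\item The configuration $(q_j)$ is reachable at time $T$ if and only if
$f(s_j)=\hat q_j$, $1\le j\le N$, for some $f\in\I_T^3$.
\item Suppose that the $q_j$ lie in a plane through the origin, identified with
$\R^2$. Then $(q_j)$ is reachable at time $T$ if and only if the linear
equations
\[
f(s_j)=\hat q_j,\qquad\hat q_j\cdot f(-s_j)=1,\qquad1\le j\le N,
\]
have a solution in the convex set $\B_T^2$.
\item The transverse signals $(w_j)$ are reachable at time $T$ if and only if
$f(s_j)=\hat w_j$ for some $f\in\B_T^2$. The longitudinal signals $(z_j)$ are
reachable at time $T$ if and only if $f(s_j)=\hat z_j$ for some $f\in\B_T^1$.
Both sets of signals are therefore convex.
\end{enumerate}
In each case the admissible values of $T$ form a closed set. When it is not
empty, its least element is the minimum time.
\end{theorem}
\begin{proof}
The case $T=0$ is immediate. For $T>0$, the first statement follows from
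theorem \ref{th:real}, (\ref{scale}) and compactness. The conditions in the
other two statements are necessary, as one sees by projecting an inner
interpolant on the plane or on the axis. They are sufficient by proposition
\ref{prop:comp}. In the second statement, the added component vanishes at each
$s_j$ because $f(s_j)\cdot f(-s_j)=1$. Closedness in $T$ follows from Montel's
theorem.
\end{proof}

\noindent\textbf{Application:} Consider pure dephasing with a whole interval of
rates $\Gamma$. By theorem \ref{th:real}, a profile $z=f(\Gamma)\not\equiv0$
is reachable in finite time exactly when it extends to a function in some
$\B_T^1$. By (\ref{PL}), its minimum time is $\beta(f)$, the growth rate of the
analytic continuation of the profile to negative rates.

\subsection{Controls of finite energy}
For a single input we use the rotating frame. Let $R(\theta)$ be the rotation
of angle $\theta$ in the plane $(y,z)$, let $\Theta(t)=\int_0^tu_1$, and write
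$Q=R(\Theta)X$. Then
\begin{equation}\label{rot}
\dot X=-\frac s2\,(I-\Sigma)X,\qquad X(0)=\e,\qquad
\Sigma=R(-\Theta)\begin{pmatrix}-1&0\\0&1\end{pmatrix}R(\Theta).
\end{equation}
A hard pulse is a jump of $\Theta$. Under an energy bound, convexity holds
without taking any closure.

\begin{theorem}\label{th:energy}
The longitudinal responses of the controls $u\in L^2(0,T)$ are exactly the
functions $f\in\B_T^1$ with $\E(f)<\infty$. Each of them is produced by a
control with $u_2=0$, and every $L^2$ control producing $f$ has energy
$\int_0^T|u|^2dt=\E(f)$. Hence the vectors $(z_j(T))$ attained with energy at
most $E$ form a convex compact set.
\end{theorem}
\begin{proof}
Let $u\in L^2$ and $s=\sigma>0$ in (\ref{resp}). Then $|z|\le1$, and $\sigma w$
is the convolution of $zv$ with $\sigma e^{-\sigma t}$. Thus
$\|w\|_2\le\|v\|_2/\sigma$, and $z\to1$ uniformly as $\sigma\to\infty$. It
follows that $\sigma w\to v$ in $L^2$, and we obtain the trace formula
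\[
\E\big(z(T,\cdot)\big)=\lim\sigma\big(1-z(T,\sigma)\big)
=\lim\int_0^Tv\cdot\sigma w\,dt=\int_0^T|u|^2dt.
\]

Conversely, let $E=\E(f)<\infty$. Consider the planar pulse sequence
constructed from $p_n$ in the proof of theorem \ref{th:real}, with angles
$\theta_0,\dots,\theta_n$. Setting $\zeta=0$ gives
\[
\prod_k\cos\theta_k=p_n(0)\ge1-hE/2,
\]
which is positive for large $n$. So the number of negative cosines is even.
Shifting the corresponding angles by $\pi$ does not change the sequence, and we
may assume $|\theta_k|<\pi/2$. Since $\cos\theta\le e^{-\theta^2/2}$ in this
range, $\sum\theta_k^2\le hE+O(h^2)$.

The step functions equal to $\theta_k/h$ on $[kh,(k+1)h)$ are therefore bounded
in $L^2(0,T)$, and a subsequence converges weakly to some $u_1$. As
$\max|\theta_k|\to0$, the angle functions $\sum_{kh\le t}\theta_k$ converge to
$\int_0^tu_1$ uniformly on $[0,T]$. By (\ref{rot}), the longitudinal response
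of $u_1$ is $\lim p_n[\cdot]=f$.
\end{proof}

\section{The contrast problem and the time-minimal controls}\label{sec4}
\subsection{The optimal contrast}
Fix $T>0$ and $c\in\R^N\setminus\{0\}$, and set
\[
\ell(f)=\sum_jc_jf(s_j),\qquad F_c(t)=\sum_jc_je^{-s_jt}.
\]

\begin{definition}
The \emph{minimal extrapolation norm} $\|F\|_T$ of Beurling \cite{Beu} is the
infimum of the total variations $\|\mu\|$ of the complex measures on $\R$ such
that $\int e^{-i\omega t}d\mu(\omega)=F(t)$ for $0\le t\le T$.
\end{definition}

\begin{theorem}\label{th:dual}
We have
\[
\sup_u\Big|\sum_jc_je^{\gamma_j^+T}q_j(T)\Big|
=\max_{f\in\B_T^1}\ell(f)=\|F_c\|_T,
\]
and the infimum defining $\|F_c\|_T$ is attained.
\end{theorem}
\begin{proof}
For every unit vector $\nu\in\R^3$ we have $\nu\cdot Q(T,\cdot)\in\B_T^1$. With
theorem \ref{th:real}, this gives the first equality. Call the common value
$C$.

Let $\mu$ be admissible for $F_c$. The identity
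\begin{equation}\label{rep}
\ell(f)=\int_\R f(i\omega)\,d\mu(\omega)
\end{equation}
holds for $f=e^{-st}$ with $0\le t\le T$. By lemma \ref{lem:lev} and dominated
convergence, it holds on $\B_T^1$. Hence $C\le\|\mu\|$.

For real $\varphi\in C_c^\infty(0,T)$, let
$f_\varphi(s)=\int\varphi(t)e^{-st}dt$. By the Phragm\'en--Lindel\"of theorem,
$f_\varphi$ divided by its supremum on the imaginary axis lies in $\B_T^1$.
Therefore
\[
\Big|\int\varphi F_c\,dt\Big|=|\ell(f_\varphi)|
\le C\sup_\omega|f_\varphi(i\omega)|.
\]
The Hahn--Banach and Riesz theorems give a measure $\mu_0$ with
$\|\mu_0\|\le C$ and $\int\varphi F_c\,dt=\re\int f_\varphi(i\omega)d\mu_0$.
Thus $F_c(t)=\re\int e^{-i\omega t}d\mu_0$ on $[0,T]$. The measure
$\mu(A)=\frac12\big(\mu_0(A)+\overline{\mu_0(-A)}\big)$ is admissible, and
$\|\mu\|\le C$.
\end{proof}

\noindent\textbf{Computation:} Identify a scalar polynomial $p$ of degree at
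most $n$ with its coefficient vector. By the Fej\'er--Riesz factorization,
$|p|\le1$ on the circle if and only if some symmetric matrix $G\succeq pp^\top$
has trace $1$ and has sum $0$ along every other diagonal. Maximizing
$\ell(p[\cdot])$ is thus a semidefinite program whose size does not depend on
$N$. Lemma \ref{lem:slr} turns its solution into $n+1$ equally spaced hard
pulses. By lemma \ref{lem:lev}, their contrast is within
$\frac23\sum_j|c_j|\sinh^2\big(s_jT/(2n)\big)$ of the global optimum.

\subsection{Structure of the optimal controls}
\begin{definition}
A \emph{BSB control} is a single-input control consisting of a hard pulse at
$t=0$, an arc on which $u_1$ is real analytic on $[0,T]$, and a hard pulse at
$t=T$. Either pulse may be trivial.
\end{definition}

This is the form taken by a bang-singular-bang concatenation when the amplitude
bound is removed.

\begin{theorem}\label{th:bsb}
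Every maximizer of $\ell$ on $\B_T^1$ is the longitudinal response of a BSB
control.
\end{theorem}
\begin{proof}
\emph{Relaxation.} Let $\mathcal D$ be the disc of real symmetric traceless
$2\times2$ matrices of operator norm at most $1$. The matrices $\Sigma$ in
(\ref{rot}) form its boundary circle. Now allow any measurable
$\Sigma(t)\in\mathcal D$. Since $0\preceq\frac12(I-\Sigma)\preceq I$, the
argument following (\ref{gram}) still gives $X(T,\cdot)\in\I_T^2$.

Let $a$ be a maximizer. By theorem \ref{th:real} and weak-$*$ compactness,
$a=\nu\cdot X(T,\cdot)$ for some such $\Sigma$ and some unit vector $\nu$. Then
$\Sigma$ maximizes $\sum_jc_j\,\nu\cdot X(T,s_j)$ among all controls with
values in $\mathcal D$. It suffices to prove that $\Sigma$ is analytic and has
norm $1$. Indeed, it then lifts to an analytic angle $\Theta$. We take
$u_1=\dot\Theta$, an initial pulse of angle $\Theta(0)$, and a final pulse
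sending $R(\Theta(T))\nu$ to $\e$.

\emph{Maximum principle.} Write $X_j=X(\cdot,s_j)$ and define adjoint vectors
by
\[
\dot\psi_j=\frac{s_j}2(I-\Sigma)\psi_j,\qquad\psi_j(T)=c_j\nu.
\]
By the maximum principle with free end-point \cite{LM}, $\Sigma(t)$ maximizes
$\sum_js_j\psi_j\cdot\Sigma X_j$ on $\mathcal D$ for almost every $t$. Let
$M_j$ be the traceless part of $X_j\psi_j^\top$, and for $k\ge1$ put
\[
L_k=\sum_j\big(s_j^kM_j-(-s_j)^kM_j^\top\big).
\]
These matrices are symmetric for odd $k$ and antisymmetric for even $k$. They
satisfy the Lax equations
\begin{equation}\label{lax}
\dot M_j=\frac{s_j}2[\Sigma,M_j],\qquad\dot L_k=\frac12[\Sigma,L_{k+1}],
\end{equation}
and the maximized quantity is $\frac12\tr(\Sigma L_1)$.

If $c_j\ne0$, then $X_j\psi_j^\top$ has rank one, so $M_j\ne0$. The $2N$
numbers $\pm s_j$ are distinct and non-zero. By the Vandermonde determinant,
there is a least $k\ge1$ with $L_k\not\equiv0$. We have $[\Sigma,L_k]=0$ almost
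everywhere: for $k=1$ by the maximization condition, and for $k>1$ by
(\ref{lax}) applied to $L_{k-1}\equiv0$. Consequently
\[
\frac d{dt}\tr L_k^2=\tr\big([L_k,\Sigma]L_{k+1}\big)=0,
\]
and $\|L_k\|$ is a positive constant.

If $k$ is even, $[\Sigma,L_k]=0$ forces $\Sigma=0$, and we put $\kappa=0$. If
$k$ is odd, it forces
\[
\Sigma=\kappa(t)\,L_k/\|L_k\|,\qquad|\kappa|\le1.
\]
Suppose that $\kappa\equiv1$ or $\kappa\equiv-1$, as happens when $k=1$. Then
the $M_j$ solve an autonomous polynomial system, so $\Sigma$ is analytic and
has norm $1$. It remains to exclude the case
\[
2\delta:=T-\Big|\int_0^T\kappa\,dt\Big|>0.
\]

\emph{Exclusion of the degenerate extremals.} Assume $\delta>0$. For odd $k$,
the variables $M_j$ and $e^{st/2}X$ solve an autonomous system multiplied by
$\kappa(t)$. So they depend on $t$ only through $\tau=\int_0^t\kappa$. In the
variable $\tau$, the logarithmic derivative of $|e^{st/2}X|$ has modulus at
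most $|\re s|/2$. This gives
\begin{equation}\label{short}
|X(T,s)|\le\max\big(e^{-\delta\re s},e^{-(T-\delta)\re s}\big).
\end{equation}
For even $k$ the same bound holds, since $X(T,s)=e^{-sT/2}\e$.

Let $b=\nu^\perp\cdot X(T,\cdot)$, and let $\mu$ be an optimal measure in
theorem \ref{th:dual}. By (\ref{rep}), $\int a(i\omega)d\mu=\|\mu\|$, so that
$a(i\omega)\,d\mu=d|\mu|$. As $|a|^2+|b|^2=1$ on the imaginary axis,
$b(i\omega)=0$ for $|\mu|$-almost every $\omega$.

Suppose first that $b\not\equiv0$. Take $j$ with $c_j\ne0$, let $m\ge0$ be the
order of vanishing of $b$ at $s_j$, and put
\[
g(s)=\frac{b(s)}{(s-s_j)^m}
\prod_{l\ne j}\big(e^{-\delta s/N}-e^{-\delta s_l/N}\big).
\]
By (\ref{short}), $g$ is a multiple of an element of $\B_T^1$. Then (\ref{rep})
gives $\ell(g)=0$, whereas $\ell(g)=c_jg(s_j)\ne0$.

Suppose now that $b\equiv0$. Then $a(s)a(-s)=1$, so $a=\pm e^{-t_0s}$, and
$\delta\le t_0\le T-\delta$ by (\ref{short}). For $|t|\le\delta$ we get
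$\pm F_c(t_0+t)=\int e^{-i\omega t}d|\mu|$. The right-hand side is real, hence
even in $t$. This contradicts the linear independence of the functions
$e^{\pm s_jt}$.
\end{proof}

\begin{corollary}\label{cor:time}
If the longitudinal signals $(z_1,\dots,z_N)$ are reachable at some time, their
minimum time is
\[
T_*=\min\Big\{T\ge0:\ \sum_jc_je^{\gamma_j^+T}z_j\le\|F_c\|_T
\text{ for all }c\in\R^N\Big\}.
\]
If $T_*>0$, they are produced exactly at time $T_*$ by a BSB control.
\end{corollary}
\begin{proof}
The convex compact set $K_T=\{(f(s_j))_j:f\in\B_T^1\}$ has support function
$c\mapsto\|F_c\|_T$. With theorem \ref{th:time}, this gives the formula.

Let $T_*>0$, and suppose that $(e^{\gamma_j^+T_*}z_j)_j$ is interior to
$K_{T_*}$. Then it is interior to a simplex whose vertices are the values of
functions $f_0,\dots,f_N\in\B^1_{T_*}$. The functions $f_i(sT/T_*)$ belong to
$\B_T^1$. By continuity and convexity, $(e^{\gamma_j^+T}z_j)_j\in K_T$ for some
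$T<T_*$, a contradiction. So the point lies on the boundary of $K_{T_*}$. Its
interpolant maximizes some non-zero $\ell$, and theorem \ref{th:bsb} applies.
\end{proof}

\noindent\textbf{Bounded amplitude:} Impose $|u|\le M$, where $M$ is at least
$2\pi/T$ and at least the amplitude of the analytic arc. On $[0,\pi/M]$ and
$[T-\pi/M,T]$, replace the BSB control by admissible constants producing the
same total angles modulo $2\pi$. The flow (\ref{rot}) is non-expansive for
$s>0$, so $X(T,s)$ changes by at most $2\pi s/M$. The resulting single-input
control is therefore within $\frac{2\pi}M\sum_j|c_j|s_j$ of the best contrast
over all two-input controls with $|u|\le M$.

\section{The free-time problem}\label{sec5}
In this section the dissipation is pure dephasing, so that $\gamma_j^\pm=0$ and
$s_j=\Gamma_j$. A configuration $q=(q_j)$ is \emph{reachable in free time} if
it is a limit of end-points of controls $u^{(n)}$ with arbitrary durations. Its
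\emph{minimum energy} $V(q)$ is the infimum of $\liminf\int|u^{(n)}|^2dt$ over
all such sequences. We set
\[
\Lambda(q)=\Big(\frac{1-q_j\cdot q_k}{s_j+s_k}\Big)_{j,k},\qquad
\eta=(1-z_j)_j,\qquad S=\operatorname{diag}(s_j),\qquad\one=(1,\dots,1)^\top.
\]
The matrix $\Lambda$ is that of Pick's interpolation problem \cite{Pick}. From
now on $z=(z_j)_j$, and $w$ is the $N\times2$ matrix with rows $w_j$.

\begin{theorem}\label{th:pick}
A configuration $q\in\R^{3N}$ is reachable in free time if and only if
$\Lambda(q)\succeq0$. If $\Lambda(q)\succ0$, then
\[
V(q)=\eta^\top\Lambda^{-1}\eta.
\]
For $q$ in a dense open subset of $\{\Lambda\succ0\}$, this energy is attained
by a trajectory which leaves the north pole at $t=-\infty$ and reaches $q$ at
$t=0$. Its control is
\begin{equation}\label{pulse}
v(t)=\xi(t)^\top\Big(\Lambda^{-1}+\int_t^0\xi\xi^\top d\tau\Big)^{-1}\lambda,
\qquad\xi(t)=e^{tA^\top}\Lambda^{-1}w,
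\end{equation}
where $\lambda=\Lambda^{-1}\eta$, $A=S-\one\lambda^\top$, and $\Lambda,\eta,w$
are evaluated at $q$.
\end{theorem}
\begin{proof}
\emph{Lower bounds.} The system reads $\dot w=-Sw+zv^\top$, $\dot z=-wv$. By
(\ref{gram}), along every trajectory
\begin{equation}\label{dl}
\dot\Lambda=ww^\top,\qquad\dot\eta=wv.
\end{equation}
Both $\Lambda$ and $\eta$ vanish at the initial point. Hence $\Lambda\succeq0$,
and for every $\lambda\in\R^N$
\[
0\le\int|v-w^\top\lambda|^2dt
=\int|v|^2dt-2\lambda^\top\eta+\lambda^\top\Lambda\lambda.
\]
These inequalities pass to the limit. Taking $\lambda=\Lambda^{-1}\eta$ at the
target gives $V\ge\eta^\top\Lambda^{-1}\eta$.

\emph{Integration of the feedback.} Suppose $\Lambda(q)\succ0$, and fix
$\lambda$ and $A$ as in the statement. Solve the system backwards from $q$ at
$t=0$, with the feedback $v=w^\top\lambda$. By (\ref{dl}), the relation
$\eta=\Lambda\lambda$ is preserved. The definition of $\Lambda$ reads
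$S\Lambda+\Lambda S=\one\one^\top-zz^\top-ww^\top$. Substituting $z=\one-\eta$,
we obtain
\begin{equation}\label{lyap}
A\Lambda+\Lambda A^\top=-\eta\eta^\top-ww^\top,\qquad
\dot w=-Aw-\eta\lambda^\top w.
\end{equation}
As long as $\Lambda\succ0$, the matrix $\xi=\Lambda^{-1}w$ therefore satisfies
\[
\dot\xi=\Lambda^{-1}(A\Lambda+\Lambda A^\top+\eta\eta^\top)\Lambda^{-1}w
-\Lambda^{-1}Aw-\lambda\lambda^\top w=A^\top\xi,
\]
and
\begin{equation}\label{inv}
\Lambda(t)^{-1}=\Lambda(0)^{-1}+\int_t^0\xi\xi^\top d\tau.
\end{equation}
So $\Lambda$ cannot degenerate in finite time, and $|q_j|<1$. The solution thus
exists on $(-\infty,0]$, and its control $v=\xi^\top\Lambda\lambda$ is
(\ref{pulse}).

\emph{The limit $t\to-\infty$.} Let $\xi_1$ be the first column of $\xi(0)$,
and assume that
\begin{equation}\label{generic}
\det\big(\xi_1,A^\top\xi_1,\dots,(A^\top)^{N-1}\xi_1\big)\ne0.
\end{equation}
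The vectors $b\in\C^N$ with $\xi(0)^\top e^{tA}b\in L^2(-\infty,0)$ form an
$A$-invariant subspace. If it is non-zero, it contains an eigenvector $b$ of
$A$. By (\ref{lyap}) and $\Lambda\succ0$, the eigenvalue has non-positive real
part. Square integrability then forces $\xi(0)^\top b=0$, which contradicts
(\ref{generic}).

Hence $b^\top\Lambda(t)^{-1}b$ increases to infinity as $t\to-\infty$, for
every real unit vector $b$. By compactness the divergence is uniform, so
$\Lambda(t)\to0$. Then $\eta=\Lambda\lambda\to0$, and $q_j(t)\to\e$ because
$|q_j|\le1$. The energy of the trajectory is
\[
\int_{-\infty}^0\lambda^\top\dot\Lambda\lambda\,dt
=\lambda^\top\Lambda(0)\lambda=\eta^\top\Lambda^{-1}\eta.
\]
For a given control the flow is non-expansive. So the restriction of
(\ref{pulse}) to $[-T,0]$, applied from the north pole, leads to end-points
which tend to $q$ as $T\to\infty$.

\emph{Density.} The determinant in (\ref{generic}) is a rational function of
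$q\in\R^{3N}$. To see that it is not identically zero, we evaluate it at
$q_j=(1,0,1)$. There $\Lambda=-C$, where $C=(1/(s_j+s_k))\succ0$ is the Cauchy
matrix, and $\lambda=0$, $A=S$, $\xi_1=-C^{-1}\one$. Write
\[
\prod_k\frac{s-s_k}{s+s_k}=1-\sum_k\frac{b_k}{s+s_k}.
\]
All the $b_k$ are non-zero, and setting $s=s_j$ gives $b=C^{-1}\one$. The
determinant is thus a non-zero multiple of a Vandermonde determinant.

So (\ref{generic}) holds on a dense open subset of $\{\Lambda\succ0\}$. By
continuity of $\eta^\top\Lambda^{-1}\eta$, reachability and the formula for $V$
extend to all of $\{\Lambda\succ0\}$. Finally, if $\Lambda(q)\succeq0$ and
$0<\rho<1$, then $\Lambda(\rho q)=\rho^2\Lambda(q)+(1-\rho^2)C\succ0$, and we
let $\rho\to1$.
\end{proof}

For $N=1$ we get $V=2\Gamma(1-z)^2/(1-|q|^2)$, in agreement with \cite{SL}. The
problem of contrast by saturation has the following solution.

\begin{corollary}\label{cor:sat}
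The configuration $(0,\dots,0,q_N)$ is reachable in free time if and only if
\[
|q_N|\le\prod_{j<N}\frac{|\Gamma_N-\Gamma_j|}{\Gamma_N+\Gamma_j}.
\]
\end{corollary}
\begin{proof}
The matrix $\Lambda$ is obtained from $C$ by subtracting $|q_N|^2/(2s_N)$ from
the last diagonal entry. By Cauchy's determinant formula, the Schur complement
of $C$ at this entry is
$\frac1{2s_N}\prod_{j<N}\big(\frac{s_N-s_j}{s_N+s_j}\big)^2$.
\end{proof}

\noindent\textbf{Remark:} Blaschke products of this form are responses of the
soliton pulses of \cite{RB}. The corollary shows that no other control, with
one input or two, does better.

\section{The generic case}\label{sec6}
We now allow arbitrary $\gamma_j^-$. The integrable case controls the optimal
contrast from both sides.

\begin{proposition}
Every configuration which is reachable at time $T$ when the $\gamma_j^-$ are
set to zero is reachable at time $T$ for (\ref{sys}). Moreover, for
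$c\in\R^N$,
\[
0\le\sup_u\Big|\sum_jc_je^{\gamma_j^+T}q_j(T)\Big|-\|F_c\|_T
\le\int_0^T\|F_{c(\tau)}\|_\tau\,d\tau,
\]
where $c_j(\tau)=c_j\gamma_j^-e^{\gamma_j^+(T-\tau)}$.
\end{proposition}
\begin{proof}
By the proof of theorem \ref{th:real}, it suffices to reproduce pulse
sequences. Divide each delay into an even number of intervals of length
$\varepsilon$, and follow each interval by a rotation of angle $\pi$ about the
$x$-axis. This rotation commutes with the linear part of the drift and reverses
$\e$. So the term $\gamma_j^-$ contributes $O(\varepsilon^2)$ on each pair of
intervals, and disappears as $\varepsilon\to0$. This proves the first statement
and the left inequality.

Let $f_\tau\in\I_\tau^3$ be the response, in the sense of (\ref{resp}), of the
part of the control acting on $[T-\tau,T]$. Variation of constants gives
\[
q_j(T)=e^{-\gamma_j^+T}f_T(s_j)
+\gamma_j^-\int_0^Te^{-\gamma_j^+\tau}f_\tau(s_j)\,d\tau.
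\]
Applying theorem \ref{th:dual} to each $f_\tau$ gives the right inequality.
\end{proof}

The last result concerns the contrast problem of \cite{contrast} itself, for
species with the same $T_1$.

\begin{theorem}
Suppose that $\gamma_j^-=\gamma_j^+=\gamma>0$ for all $j$. Then every reachable
configuration satisfies
\[
\Big(\frac{1-q_j\cdot q_k}{\Gamma_j+\Gamma_k-\gamma}\Big)_{j,k}\succeq0.
\]
For $N=2$, let $\mathcal C(\gamma)$ be the supremum of $|q_2|$ over the
configurations with $q_1=0$ that are reachable at some time. Then
\[
\mathcal C(\gamma)\le\frac{|\Gamma_1-\Gamma_2|}{\Gamma_1+\Gamma_2-\gamma},
\qquad
\lim_{\gamma\to0}\mathcal C(\gamma)
=\frac{|\Gamma_1-\Gamma_2|}{\Gamma_1+\Gamma_2}.
\]
\end{theorem}
\begin{proof}
Call the matrix $\tilde\Lambda$. From (\ref{sys}),
\[
\frac d{dt}\tilde\Lambda_{jk}+\gamma\tilde\Lambda_{jk}
=w_j\cdot w_k+\gamma\,\frac{(1-z_j)(1-z_k)}{\Gamma_j+\Gamma_k-\gamma}.
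\]
The right-hand side is positive semidefinite, because the Cauchy matrix of the
numbers $\Gamma_j-\gamma/2>0$ is. Since $\tilde\Lambda(0)=0$, we get
$\tilde\Lambda\succeq0$. The upper bound on $\mathcal C$ follows as in
corollary \ref{cor:sat}.

For the lower bound, fix $0<b<|\Gamma_1-\Gamma_2|/(\Gamma_1+\Gamma_2)$. For
small $\varepsilon>0$, the configuration $(-2\varepsilon\e,b\e)$ has a positive
definite Pick matrix. By theorem \ref{th:pick}, some control brings the system
with $\gamma=0$ to a state with $-3\varepsilon<z_1<-\varepsilon$ and
$z_2>b-\varepsilon$. The same control does so for all small $\gamma$.

Now switch the field off. Then $z_2$ does not decrease, and $z_1$ reaches $0$
after a time at least $\gamma^{-1}\ln(1+\varepsilon)$. At that moment
$|q_1|\le d:=(1+\varepsilon)^{-\Gamma_1/\gamma}$. A hard pulse places $q_1$ on
the negative $z$-axis, from which it relaxes to $0$ in a time at most
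$d/\gamma$. This time tends to $0$ with $\gamma$, and so does the corresponding
change in $|q_2|$. Hence
$\liminf_{\gamma\to0}\mathcal C(\gamma)\ge b-\varepsilon$.
\end{proof}

\end{document}
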